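# A short proof of the comparison principle for Hamilton–Jacobi equations on junctions and networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Imbert–Monneau comparison principle. We double only the time variable. The inequality $(\tau-\sigma)^2\le 2\tau^2+2\sigma^2$ then separates the two times, and optimizing over each of them leaves a stationary problem in one variable. That problem is settled by the intermediate value theorem. The same lemmas give the classification of junction conditions and the comparison principle on general networks.

## 1. Introduction

### Setting and main theorem

The junction $J$ consists of $N\ge1$ half-lines $J_i$ glued at $0$. Write $d$ for the geodesic distance, $|x|=d(0,x)$ and $J_i^*=J_i\setminus\{0\}$. Test functions, of $x$ or of $(t,x)$, are continuous and $C^1$ on each closed branch. Their space derivative at $0$ is the vector of the $N$ outgoing slopes.

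Throughout, each $H_i:\mathbb R\to\mathbb R$ is continuous and coercive, and $F:\mathbb R^N\to\mathbb R$ is continuous. The equation is
$$u_t+H_i(u_x)=0\ \text{ in }(0,T)\times J_i^*,\qquad u_t+F(u_x)=0\ \text{ on }(0,T)\times\{0\}. \tag{1}$$
Set $\underline H(x,p)=\overline H(x,p)=H_i(p)$ for $x\in J_i^*$, and
$$\underline H(0,p)=\min\{F(p),H_1(p_1),\dots,H_N(p_N)\},\qquad \overline H(0,p)=\max\{F(p),H_1(p_1),\dots,H_N(p_N)\}.$$

A *subsolution* is an upper semicontinuous (usc) function $u:[0,T)\times J\to\mathbb R$ such that $\varphi_t+\underline H(x,\varphi_x)\le0$ wherever a test function $\varphi$ touches $u$ from above at a positive time. A *supersolution* is lower semicontinuous (lsc) and satisfies $\varphi_t+\overline H(x,\varphi_x)\ge0$ for tests from below. These are the relaxed sub- and supersolutions of [IM]. For functions that are not semicontinuous, apply everything to the envelopes $u^*$ and $v_*$.

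**Theorem 1.** *Let $u$ be a subsolution and $v$ a supersolution of (1), with*
$$u\le C(1+|x|),\qquad v\ge -C(1+|x|),\qquad u(0,\cdot)\le u_0\le v(0,\cdot),$$
*where $u_0$ is uniformly continuous. Assume one of the following.*

**(a)** *$F(p)\to+\infty$ when any one coordinate of $p$ tends to $-\infty$, the others being fixed.*

**(b)** *$u(t,0)=\limsup_{(s,y)\to(t,0),\,y\in J_i^*}u(s,y)$ for all $i$ and all $t\in(0,T)$.*

*Then $u\le v$ on $[0,T)\times J$.*

For $A\in[-\infty,\infty)$, the flux-limited junction function is
$$F_A(p)=\max\{A,H_1^-(p_1),\dots,H_N^-(p_N)\},\qquad H_i^-(p)=\min_{q\le p}H_i(q).$$
It satisfies (a). So Theorem 1 contains the comparison principle [IM, Theorem 1.5], and it does not require quasi-convexity. Case (b) covers the general junction conditions of [IM].

For general $F$, some condition like (a) or (b) is needed. A counterexample, adapted from [IM], is $N=1$, $H_1(p)=|p|$, $F\equiv-1$, $v\equiv0$, $u=t\mathbf 1_{\{x=0\}}$.

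### Previous proofs

- Imbert and Monneau [IM] first reduce relaxed solutions to flux-limited ones. They then double the variables using a vertex test function, whose construction is long.
- Barles, Briani, Chasseigne and Imbert [BBCI] replace that function by a piecewise linear one plus a quadratic penalty. They use two successive doublings and five cases at the interface. Their proof is written for stationary convex problems. The evolution version in [BC] adds a regularization of the subsolution.
- Lions and Souganidis [LS1, LS2] found a short stationary argument that needs no convexity. In the evolution case they reach it through sup- and inf-convolutions, continuity properties of the derivatives of semiconvex functions, and a blow-up. Flux-limited conditions are converted into Kirchhoff conditions.
- Morfe [M] removes the blow-up for Kirchhoff conditions. He keeps the convolutions and uses a time-freezing argument.
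- Forcadel, Imbert and Monneau [FIM] allow more general time dependence. They use a sup-convolution, two blow-ups and half-relaxed limits, and then optimize the limits over time.
- Siconolfi [S] treats convex Hamiltonians and uniformly continuous sub- and supersolutions through an auxiliary semidiscrete problem.

### What is new

The contribution is the passage from the evolution problem to the stationary one, namely Lemma 4 and inequality (3) below. One can optimize over time directly in the original semicontinuous functions. The proof then needs no regularization of $u$ or $v$, no differentiability in time, no blow-up, no stability theorem and no doubling in space. It also needs no preliminary conversion of the junction condition.

The stationary argument in Section 2 is a streamlined form of the one of Lions and Souganidis [LS2]. See also the critical slopes in [IM] and [FIM, Section 2]. The observation that convexity is unnecessary is likewise due to earlier work.

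Sections 2 and 3 contain the whole proof of Theorem 1 and use no outside result. Sections 4 and 5 recover the other main theorems of [IM].

## 2. The stationary problem

Fix $\bar x\in J$ and $\lambda\in\mathbb R$. Let $U$ be a real usc function defined near $\bar x$, with $U(\bar x)=0$. We call $U$ a *$\lambda$-subsolution at $\bar x$* if there is $\kappa>0$ such that
$$\underline H(x,\phi'(x))\le\lambda\quad\text{whenever $\phi$ touches $U$ from above at $x$ and } d(x,\bar x)+|U(x)|<\kappa .$$
A *$\lambda$-supersolution at $\bar x$* is defined symmetrically: it is lsc, vanishes at $\bar x$, and satisfies $\overline H\ge\lambda$ for such tests from below.

There are $N$ rays leaving $\bar x$ if $\bar x=0$, and two otherwise. Parametrize each by the distance $r$ from $\bar x$. The Hamiltonian $H$ of the ray is $H_i$, or $H_i(-\,\cdot)$ if the ray points towards $0$. On a given ray, the *slope interval* of $U$ is
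$$S(U)=\Big[\liminf_{r\downarrow0}\frac{U(r)}r,\ \limsup_{r\downarrow0}\frac{U(r)}r\Big]\subset[-\infty,+\infty].$$

**Lemma 1.** *On each ray, $H\le\lambda$ on $S(U)\cap\mathbb R$ if $U$ is a $\lambda$-subsolution, and $H\ge\lambda$ on $S(V)\cap\mathbb R$ if $V$ is a $\lambda$-supersolution.*

*Proof.* Let $p\in S(U)\cap\mathbb R$ and $w(r)=U(r)-pr$. For small $\varepsilon>0$, choose $z\in(0,\varepsilon)$ with $w(z)<\varepsilon z$. Then choose $y\in(0,z/4)$ with $w(y)>-\varepsilon y$. The function
$$h(r)=3\varepsilon\big(\sqrt{(r-y)^2+y^2}-y\big)\ge0$$
satisfies $h(y)=0$, $h(0)>\varepsilon y$ and $h(z)\ge3\varepsilon(z-2y)\ge\varepsilon(z+y)$. So $w-h$ is above $-\varepsilon y$ at $y$, and below $-\varepsilon y$ at $0$ and at $z$.

Hence $w-h$ has a maximum over $[0,z]$ at an interior point $\xi$, and $w(\xi)>-\varepsilon y$. With upper semicontinuity, this gives $U(\xi)\to0$ as $\varepsilon\to0$. Thus $H(p+h'(\xi))\le\lambda$ for small $\varepsilon$. Since $|h'|\le3\varepsilon$, we get $H(p)\le\lambda$. For $V$, use $w(r)=pr-V(r)$. ∎

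The next lemma is the usual Lipschitz bound given by coercivity.

**Lemma 2.** *Let $U$ be a $\lambda$-subsolution at $\bar x$. If $\bar x=0$, assume (a) or*

**(b′)** *$\limsup_{r\downarrow0}U(r)=0$ on every ray.*

*Then $S(U)$ is bounded on every ray.*

*Proof.* Choose $L>0$ such that $H_i(p)>\lambda$ for all $|p|\ge L$ and all $i$. Put $W=\max(U,-\kappa/2)$. Work in a ball around $\bar x$ of radius less than $\kappa/2$ on which $U<\kappa/2$. A function touching $W$ from above at $x\ne0$ either has a local minimum there, or touches $U$ with $|U(x)|<\kappa/2$. In both cases its slope lies in $(-L,L)$.

It follows that $W$ is $L$-Lipschitz on each open interval of the ball that avoids $0$. Indeed, given $y,z$ in such an interval, let $\zeta(x)=L|x-y|$ between $y$ and $z$. Extend $\zeta$ continuously to a slightly larger open interval, so that it is $C^1$ with $|\zeta'|\ge L$ away from $y$ and tends to $+\infty$ at both ends. Then $W-\zeta$ can attain its maximum only at $y$, so $W(z)\le W(y)+L|z-y|$.

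This settles the case $\bar x\ne0$, since then $W=U$ near $\bar x$. If $\bar x=0$, then $W$ has a limit $W_i\le0$ along each $J_i^*$, and $U\le L|x|$. It suffices to show that every $W_i=0$, which is clear under (b′). Under (a), suppose $W_j<0$. Then the piecewise linear function with slopes $p_i=L$ for $i\ne j$ touches $U$ from above at $0$, whatever its slope $p_j$ is. For very negative $p_j$ we have $\underline H(0,p)>\lambda$, a contradiction. ∎

**Lemma 3.** *Let $U$ be as in Lemma 2, and let $V$ be a $\lambda'$-supersolution at $\bar x$ with $U\le V$. Then $\lambda'\le\lambda$.*

*Proof.* Suppose $\lambda<\mu<\lambda'$. On a given ray, write $S(U)=[a,b]$ and $c=\min S(V)$. We have $c\ge a$ because $U\le V$, and $c\notin[a,b]$ by Lemma 1. So $c>b$.

Now $H(b)\le\lambda$, while $H(c)\ge\lambda'$ or $c=+\infty$. By continuity and coercivity, there is $p\in(b,c)$ with $H(p)=\mu$. Let $\ell$ be the function equal to $pr$ on each ray, with the $p$ found for that ray. Then
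$$U\le\ell\le V\quad\text{near }\bar x .$$

If $\bar x=0$, then $\ell$ is a test function for both $U$ and $V$, so
$$\min\{F(\ell'(0)),\mu\}\le\lambda,\qquad \max\{F(\ell'(0)),\mu\}\ge\lambda'.$$
Thus $F(\ell'(0))$ is both smaller and larger than $\mu$, which is absurd.

If $\bar x\in J_i^*$, the broken line $\ell$ is concave or convex. Extend one of its pieces to a straight line. That line touches $U$ from above in the first case and $V$ from below in the second. Both are impossible, since $H_i=\mu$ at its slope. ∎

## 3. Proof of Theorem 1

**Lemma 4 (eliminating time).** *Let $u$ be a subsolution, $I\subset(0,T)$ a compact interval, and $f\in C^1(I)$. Suppose $u(\cdot,\bar x)-f$ has maximum $0$ on $I$, attained only at an interior point $\bar t$. Then*
$$U(x)=\max_{t\in I}\,[u(t,x)-f(t)]$$
*is a $\lambda$-subsolution at $\bar x$ for every $\lambda>-f'(\bar t)$. If $\bar x=0$, then (b) implies (b′).*

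*Symmetrically, for a supersolution and with minima in place of maxima, one obtains a $\lambda$-supersolution for every $\lambda<-f'(\bar t)$.*

*Proof.* The function $U$ is usc and $U(\bar x)=0$. Suppose $x_k\to\bar x$ and $U(x_k)\to0$, and let $t_k$ be maximizing times. Every limit point $t$ of $(t_k)$ satisfies $u(t,\bar x)-f(t)\ge0$, so $t_k\to\bar t$.

Hence, when $d(x,\bar x)+|U(x)|$ is small, any maximizing time $t$ for $x$ is interior to $I$ and satisfies $-f'(t)\le\lambda$. If $\phi$ touches $U$ from above at $x$, then $f+\phi$ touches $u$ from above at $(t,x)$. So $\underline H(x,\phi'(x))\le-f'(t)\le\lambda$. Finally, (b′) follows from (b) because $U(x)\ge u(t,x)-f(t)$ for all $t\in I$. ∎

Let $\chi(x)=\sqrt{1+|x|^2}$. Note that $|\chi'|\le1$ and $\chi'(0)=0$. The first two steps below are routine.

**Step 1: barriers.** *For every $\varepsilon>0$ there is $B>0$ such that $u\le u_0+\varepsilon+Bt$ and $v\ge u_0-\varepsilon-Bt$.*

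Mollifying $u_0$ on each branch and adjusting constants gives a Lipschitz test function $w$ with $u_0\le w\le u_0+\varepsilon$. For $R>0$, put
$$\varphi=w+K\big(\sqrt{R^2+\chi^2}-R\big)+Bt+\frac1{R(T-t)} .$$
Fix $K$ so large that $u-\varphi\to-\infty$ as $|x|\to\infty$. Then fix $B$ larger than every $|H_i|$ and $|F|$ on slopes bounded by $\operatorname{Lip}w+K$. Neither choice depends on $R$.

If $u-\varphi$ were positive somewhere, it would attain its maximum at a time $t\in(0,T)$. This is impossible because $\varphi_t+\underline H(x,\varphi_x)>0$. So $u\le\varphi$, and we let $R\to\infty$. The bound on $v$ is symmetric.

**Step 2: doubling time.** Suppose $(u-v)(t_0,x_0)=4m>0$. By Step 1, there is $B>0$ with
$$u(t,x)-v(s,x)\le m+B(t+s).$$
Put $\theta(t)=3\delta T^2/(T-t)$, where $\delta>0$ is so small that $2\theta(t_0)\le m$. Then $\theta'>3\delta$ on $(0,T)$. Fix $0<\nu\le m/B^2$. By coercivity and continuity, we can then fix $\alpha>0$ such that $\alpha\chi(x_0)\le m$ and, for all $i$,
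$$H_i(q)\le T/\nu,\quad|p-q|\le\alpha\quad\Longrightarrow\quad H_i(p)\le H_i(q)+\delta. \tag{2}$$
The usc function
$$\Phi(t,s,x)=u(t,x)-v(s,x)-\frac{(t-s)^2}{2\nu}-\theta(t)-\theta(s)-\alpha\chi(x)$$
has compact superlevel sets. So it attains its maximum at some $(\bar t,\bar s,\bar x)$, and this maximum is at least $2m$. If $t=0$ or $s=0$, then
$$\Phi\le m+B|t-s|-\frac{(t-s)^2}{2\nu}\le m+\frac{B^2\nu}2<2m.$$
Therefore $\bar t$ and $\bar s$ lie in the interior of a compact interval $I\subset(0,T)$.

**Step 3: separating the two times.** Put $\lambda=(\bar s-\bar t)/\nu$, $\tau=t-\bar t$ and $\sigma=s-\bar s$. Then $\lambda\le T/\nu$ and
$$\frac{(t-s)^2-(\bar t-\bar s)^2}{2\nu}=-\lambda\tau+\lambda\sigma+\frac{(\tau-\sigma)^2}{2\nu}\le-\lambda\tau+\lambda\sigma+\frac{\tau^2+\sigma^2}\nu .$$
Define
$$f(t)=u(\bar t,\bar x)-\lambda\tau+\theta(t)-\theta(\bar t)+\frac{2\tau^2}\nu,\qquad g(s)=v(\bar s,\bar x)-\lambda\sigma-\theta(s)+\theta(\bar s)-\frac{2\sigma^2}\nu .$$
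The inequality $\Phi(t,s,x)\le\Phi(\bar t,\bar s,\bar x)$ now gives, for all $t,s,x$,
$$u(t,x)-f(t)-\alpha\big(\chi(x)-\chi(\bar x)\big)+\frac{\tau^2+\sigma^2}\nu\ \le\ v(s,x)-g(s). \tag{3}$$
Since $t$ and $s$ vary independently,
$$U(x):=\max_{t\in I}[u(t,x)-f(t)]-\alpha\big(\chi(x)-\chi(\bar x)\big)\ \le\ \min_{s\in I}[v(s,x)-g(s)]=:V(x).$$

Take $x=\bar x$ and $s=\bar s$ in (3). This shows that $u(\cdot,\bar x)-f$ has the strict maximum $0$ at $\bar t$. Likewise $v(\cdot,\bar x)-g$ has the strict minimum $0$ at $\bar s$. Moreover,
$$-f'(\bar t)<\lambda-3\delta,\qquad -g'(\bar s)>\lambda+3\delta .$$
By Lemma 4, $V$ is a $(\lambda+3\delta)$-supersolution at $\bar x$, and $U+\alpha(\chi-\chi(\bar x))$ is a $(\lambda-3\delta)$-subsolution. By (2) and $\chi'(0)=0$, $U$ itself is a $(\lambda-2\delta)$-subsolution. If $\bar x=0$, then (a) or (b′) holds. Since $U\le V$, this contradicts Lemma 3. Theorem 1 is proved. ∎

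## 4. Classification of junction conditions, and existence

In this section the $H_i$ are also quasi-convex, and $F$ is nonincreasing in each variable. *$A$-flux-limited* sub- and supersolutions are defined by replacing both $\underline H(0,\cdot)$ and $\overline H(0,\cdot)$ with $F_A$.

Let $A_0=\max_i\min H_i$. For $\mu\ge A_0$, let $\pi_i(\mu)$ be the right endpoint of the interval $\{H_i\le\mu\}$, so that $H_i(\pi_i(\mu))=\mu$. Write $\pi=(\pi_1,\dots,\pi_N)$ and define
$$A=A_F=\inf\{\mu\ge A_0:\ F(\pi(\mu))\le\mu\}.$$
Since $F\circ\pi$ is nonincreasing, $A$ is finite and $F(\pi(\mu))\le\mu$ for all $\mu>A$.

**Theorem 2** ([IM, Theorems 1.1 and 1.6]).

1. *Every supersolution of (1) is an $A$-flux-limited supersolution. Under (a) or (b), every subsolution is an $A$-flux-limited subsolution. In particular, continuous solutions of (1) are $A$-flux-limited solutions.*
2. *Conversely, $A$-flux-limited sub- and supersolutions are sub- and supersolutions of (1).*
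3. *For uniformly continuous $u_0$, (1) has exactly one continuous solution with $u(0,\cdot)=u_0$ and $u-u_0$ bounded.*

As in [IM], we test with the slopes $\pi(\mu)$. Lemma 4 makes the argument one-dimensional.

*Proof of 1.* Let $\varphi$ touch $u$ from above at $(\bar t,0)$, with equality there. Take any $\lambda>-\varphi_t(\bar t,0)$ and $p_i>\partial_i\varphi(\bar t,0)$. Apply Lemma 4 with $f(t)=\varphi(t,0)+(t-\bar t)^2$ and a small interval $I$. This gives a $\lambda$-subsolution $U$ with $U\le p_ir$ on $J_i$ near $0$.

By Lemmas 1 and 2, the number $b_i=\max S(U)$ on $J_i$ is finite, with $b_i\le p_i$ and $H_i(b_i)\le\lambda$. Hence $H_i^-(p_i)\le\lambda$ and $A_0\le\lambda$. For $\mu>\lambda$ we have $\pi_i(\mu)>b_i$, so the slopes $\pi(\mu)$ test $U$ from above at $0$. This gives $F(\pi(\mu))\le\lambda<\mu$, whence $A\le\mu$. Thus $F_A(p)\le\lambda$. Now let $(\lambda,p)\to(-\varphi_t,\varphi_x)(\bar t,0)$.

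Next let $\varphi$ touch $v$ from below at $(\bar t,0)$. Take $\lambda<-\varphi_t(\bar t,0)$ and $p_i<\partial_i\varphi(\bar t,0)$. We obtain in the same way a $\lambda$-supersolution $V$ with $V\ge p_ir$. It suffices to show $F_A(p)\ge\lambda$, so suppose $F_A(p)<\mu<\lambda$.

Let $c_i=\min S(V)\ge p_i$ on $J_i$. The interval $\{H_i\le\mu\}$ meets $(-\infty,p_i]$, and by Lemma 1 it does not contain $c_i$. So $\pi_i(\mu)<c_i$, and the slopes $\pi(\mu)$ test $V$ from below at $0$. This gives $F(\pi(\mu))\ge\lambda>\mu$, contradicting $\mu>A$.

*Proof of 2.* We check that $\underline H(0,p)\le F_A(p)\le\overline H(0,p)$.

Let $\mu>F_A(p)$. If $p_i\le\pi_i(\mu)$ for some $i$, then $H_i(p_i)\le\mu$ by quasi-convexity. Otherwise $F(p)\le F(\pi(\mu))\le\mu$. This proves the first inequality.

Now let $\mu=\overline H(0,p)\ge A_0$. Then $p_i\le\pi_i(\mu)$ for all $i$, so $F(\pi(\mu))\le F(p)\le\mu$ and $A\le\mu$. Also $H_i^-(p_i)\le H_i(p_i)\le\mu$. This proves the second.

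*Proof of 3.* Uniqueness is case (b) of Theorem 1. For existence, note that $F_A\circ\pi\equiv A$, so $F_A$ has the same flux limiter as $F$. By parts 1 and 2, we may therefore assume $F=F_A$, so that (a) holds.

We use Perron's method [I] in the usual way. Since $F$ is nonincreasing, test functions that satisfy the inequalities in (1) pointwise are sub- or supersolutions. Let $\mathcal S$ be the set of subsolutions with a linear upper bound and with initial values at most $u_0$. Take $w$ as in Step 1 and $B=B_\varepsilon$ large. Then $w-\varepsilon-Bt\in\mathcal S$, and by Theorem 1 every member of $\mathcal S$ lies below $w+Bt$.

Hence $u=(\sup\mathcal S)^*$ satisfies $|u-u_0|\le\varepsilon+B_\varepsilon t$ for every $\varepsilon>0$. It is a subsolution, because the inequality $\varphi_t+\underline H(x,\varphi_x)\le0$ passes to limits of contact points, including limits at the vertex. So $u$ is the largest member of $\mathcal S$.

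Suppose $\varphi$ touches $u_*$ from below at a point $P$ where $\varphi_t+\overline H(x,\varphi_x)<0$. This inequality persists near $P$. For small $\rho>0$, replacing $u$ near $P$ by $\max\{u,\varphi+\rho-\operatorname{dist}(\cdot,P)^2\}$ gives a member of $\mathcal S$ that exceeds $u$ somewhere. This is impossible, so $u_*$ is a supersolution. Theorem 1 gives $u\le u_*$, and $u$ is a continuous solution. ∎

## 5. Networks

Let $\mathcal N$ be a connected network whose vertices have finite degree and whose edge lengths are bounded below by a positive constant. Closed balls are then compact. Write $|x|$ for the distance to a base point.

Each edge $e$ carries a Hamiltonian $H_e(t,x,p)$, and each vertex $n$ carries a function $F_n(t,p)$ of the outgoing slopes. Sub- and supersolutions are defined as before, in outgoing coordinates near each vertex. For $t,s\in[0,T]$ we assume the following.

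- **(N1)** Each $H_e$ is continuous. Uniformly in $(e,t,x)$, it is coercive in $p$, and it is bounded and uniformly continuous in $p$ on bounded sets of $p$.
- **(N2)** $F_n(t,p)$ is bounded for bounded slopes, uniformly in $(n,t)$. Each $F_n(t,\cdot)$ is continuous and satisfies (a).
- **(N3)** There is a nondecreasing modulus $\omega$ such that every $G=H_e(\cdot,x,\cdot)$ and every $G=F_n$ satisfies
$$G(t,p)\le\mu\quad\Longrightarrow\quad G(s,p)\le\mu+\omega\big(|t-s|(1+|\mu|)\big).$$

**Theorem 3.** *Assume (N1)–(N3). If a subsolution $u$ and a supersolution $v$ on $\mathcal N$ satisfy the growth and initial conditions of Theorem 1, then $u\le v$.*

This contains [IM, Theorem 5.8], where
$$F_n(t,p)=\max\Big\{A_n(t),\ \max_e\min_{q\le p_e}H_e(t,n,q)\Big\}.$$
Indeed, their hypotheses (H0)–(H3) and (A1) give (N1) and (N2). Their (H5) and (A2) give the implication in (N3) for $H_e$ and $A_n$, and that implication is preserved by maxima and minima. Their (H4) and (H6) are not needed.

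*Proof.* We follow Section 3 with three additions.

*The functions $w$ and $\chi$.* Inf-convolution with a large multiple of $d$ approximates $u_0$ uniformly by a Lipschitz function. Any Lipschitz function is in turn a uniform limit of test functions that are constant near the vertices, with at most twice its Lipschitz constant. To see this, precompose on each edge with a piecewise affine map that collapses short end segments to the endpoints, and then mollify.

This provides $w$. Applied to $1+|x|/2$, it provides $\chi\ge|x|/2$ with $|\chi'|\le1$ and $\chi'=0$ at all vertices. Steps 1 and 2 now apply, with (2) required for all $H_e(t,x,\cdot)$.

*The choice of $\nu$ and $\alpha$.* Let $M(\nu,\alpha)=\sup\Phi$. Evaluating at $(\bar t,\bar s,\bar x)$ the function $\Phi$ with parameter $2\nu$ gives
$$\frac{(\bar t-\bar s)^2}{4\nu}\le M(2\nu,\alpha)-M(\nu,\alpha).$$
As $\alpha\to0$, the right side tends to $M(2\nu,0)-M(\nu,0)$. This tends to $0$ as $\nu\to0$, because $M(\cdot,0)$ is monotone and bounded. Since $|\lambda|\,|\bar t-\bar s|=(\bar t-\bar s)^2/\nu$, we may take $\nu$ and then $\alpha$ so small that also
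$$\omega\big(|\bar t-\bar s|(1+|\lambda|+\delta)\big)<\delta. \tag{4}$$

*Freezing the coefficients.* Define $U\le V$ as in Step 3. Let $p$ be the slope of a test function at a point $x$ close to $\bar x$ where $U$ (respectively $V$) is close to $0$. The proof of Lemma 4, together with (2), gives
$$\underline H(t,x,p)\le\lambda-2\delta\quad\text{for tests of $U$ from above},$$
$$\overline H(s,x,p)\ge\lambda+3\delta\quad\text{for tests of $V$ from below}.$$
Here $t$ and $s$ are optimizing times. They tend to $\bar t$ and $\bar s$ as the contact point on the graph tends to $(\bar x,0)$, and they equal $\bar t$ and $\bar s$ when $x=\bar x$.

We claim that, for the Hamiltonians frozen at $(\bar t,\bar x)$, $U$ is a $(\lambda-\delta)$-subsolution and $V$ is a $(\lambda+\delta)$-supersolution at $\bar x$.

For $U$ this is immediate at $x=\bar x$. At nearby points, $p$ is bounded by coercivity, and the claim follows from the continuity of $H_e$.

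For $V$, suppose the frozen value of $\overline H$ at $p$ is less than $\lambda+\delta$. By (N3) and (4), its value with $\bar s$ in place of $\bar t$ is less than $\lambda+2\delta$. If $x=\bar x$, this is already a contradiction. Otherwise $p$ is bounded by coercivity, and continuity gives $H_e(s,x,p)<\lambda+3\delta$ for $(s,x)$ close to $(\bar s,\bar x)$. This is again a contradiction.

Lemma 3 involves only a neighbourhood of $\bar x$, so it applies to the frozen Hamiltonians. It contradicts $U\le V$. ∎
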